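\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\SN}{\mathcal{S}_N}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dm}{\,\mathrm{d}m}
\begin{document}

\title{Uniform Bounds for Vector-valued Jack Wavefunctions on the Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dunkl attached to each irreducible module of the symmetric group a family of vector-valued eigenfunctions of the Calogero--Sutherland Hamiltonian. For positive parameter he showed that each one is bounded near a collision of exactly two particles, and suggested that it is bounded on the whole torus. We prove this with a single bound for all the normalized wavefunctions. We also show that they are dominated by the scalar base state, with an optimal power of the degree as factor. The main tool is complex interpolation in the parameter. Finally, the matrix weight function is normalized explicitly by products of gamma functions, for every module.
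\end{abstract}

\section{Introduction}

With $x_j=e^{\ii\theta_j}$ and $\vartheta_j=x_j\,\partial/\partial x_j$, the Calogero--Sutherland Hamiltonian for $N\ge2$ particles and its base state are
\[
\mathcal H=\sum_{i=1}^N\vartheta_i^2-2\kappa(\kappa-1)\sum_{i<j}\frac{x_ix_j}{(x_i-x_j)^2},
\qquad \psi_0=|\delta|^{\kappa},\quad \delta(x)=\prod_{i<j}(x_i-x_j).
\]
Let $\tau$ be a partition of $N$ with maximum hook-length $h$, and let $|\kappa|<1/h$. Dunkl \cite{D3} constructed eigenfunctions $L(x)J_{\lambda,T}(x)$ of $\mathcal H$. Here $J_{\lambda,T}$ is a symmetric Jack polynomial with values in the module $V_\tau$ (Griffeth \cite{G}, Dunkl and Luque \cite{DL}), and $L^*L$ is the matrix weight function of \cite{D1,D2}. Each eigenfunction gives a probability density
\[
\rho_{\lambda,T}(x)=|L(x)J_{\lambda,T}(x)|^2/\|J_{\lambda,T}\|^2
\]
on the torus $\TT^N$. When $\dim V_\tau\ge2$ and $\kappa\ne0$ the matrix $L$ is unbounded near every mirror $x_i=x_j$. The theorem in \cite[Sec.~6]{D3} states that for $0<\kappa<1/h$ each density is nevertheless bounded on regions where only one pair of particles can approach each other. Multiple collisions were left open. So was the normalizing constant of $L$, even for $\tau=(2,2)$.

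Our main result (Theorem \ref{main}) is that on the whole torus
\begin{align*}
\rho_{\lambda,T}&\le C\min\bigl\{1,\ (1+\lambda_1-\lambda_N)^{\kappa N(N-1)}\psi_0^2\bigr\}&&(0\le\kappa<1/h),\\
\rho_{\lambda,T}&\le C\psi_0^2&&(-1/h<\kappa<0),
\end{align*}
with $C$ depending only on $\tau$ and $\kappa$. Thus all collisions are covered, and the bound on the densities does not grow with the energy. The exponents are optimal. The underlying estimate holds on $0\le\kappa\le1$ outside a finite set, and for the trivial module it is a Bernstein inequality for the ordinary Jack polynomials. Theorem \ref{szego} determines the normalization of $L^*L$ for every $\tau$.

Shelley-Abrahamson \cite{SA} has constructed the Gaussian analogue of the weight function, as a distribution, for all finite Coxeter groups. Pointwise bounds with uniformity in the spectral parameter have been studied for scalar functions: for spherical functions by Marshall \cite{Mar} and by Brumley, Marshall, Matz and Peterson \cite{BMMP}, and for the rational Dunkl kernel by Langen \cite{La} and by Chang, Li, Wen and Wu \cite{CLWW}. We do not use these results. Instead we follow Stein's idea \cite{St} of interpolating in an analytic parameter. The matrix function is bounded when $\operatorname{Re}\kappa=0$, and the symmetry $\kappa\mapsto1-\kappa$ of $\mathcal H$ gives control of the line $\operatorname{Re}\kappa=1$.

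Section \ref{polys} recalls the Jack polynomials and estimates them for complex $\kappa$. Section \ref{matrix} does the same for the matrix function. Section \ref{shift} constructs the operator relating the two lines. The bounds and their sharpness are proved in Section \ref{bounds}. Section \ref{normal} contains the normalization and the example $\tau=(2,2)$.

\section{The Jack polynomials at complex parameter values}\label{polys}

The facts quoted here are from \cite{G,DL} and are collected in \cite[Secs.~2, 4, 5]{D3}. We allow one-dimensional modules, for which they are classical \cite{O1}.

The module $V_\tau$ has an invariant inner product, with norm $|\cdot|$, and an orthogonal basis $\mathcal Y(\tau)$ of reverse standard Young tableaux. The matrices $\tau(w)$ are rational in this basis. If $c(i,T)$ is the content of the box of $T$ containing $i$, then $\omega_i:=\sum_{j>i}\tau(i,j)$ satisfies $\omega_iT=c(i,T)T$. Two contents differ by at most $h-1\le N-1$.

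The group $\SN$ acts on $V_\tau$-valued functions by $wp(x)=\tau(w)p(xw)$, where $(xw)_i=x_{w(i)}$. We call $p$ \emph{symmetric} if $wp=p$ for all $w$, and \emph{antisymmetric} if $wp=\operatorname{sgn}(w)p$. Set
\begin{equation}\label{Y}
\nabla_i^\kappa=\vartheta_i+\kappa\sum_{j\ne i}\frac{x_i}{x_i-x_j}\tau(i,j),\qquad
Y_i^\kappa=\nabla_i^\kappa-\kappa\sum_{j\ne i}\frac{x_{\max(i,j)}}{x_i-x_j}\,(i,j).
\end{equation}
The superscript is omitted when there is only one parameter in play. The $Y_i$ are the Cherednik--Dunkl operators $\mathcal U_i-1$ of \cite{D3}. They preserve polynomials and Laurent polynomials and commute with each other. Symmetric polynomials in them commute with $\SN$.

For $\alpha\in\mathbb N_0^N$ let $\alpha^+$ and $\alpha^-$ be the nonincreasing and nondecreasing rearrangements, and define $r_\alpha\in\SN$ by
\[
r_\alpha(i)=\#\{j:\alpha_j>\alpha_i\}+\#\{j\le i:\alpha_j=\alpha_i\}.
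\]
Let $\prec$ be the dominance order on exponents of equal degree. Write $\beta\lhd\alpha$ if $\beta^+\prec\alpha^+$, or if $\beta^+=\alpha^+$ and $\beta\prec\alpha$. The nonsymmetric Jack polynomials are rational in $\kappa$ and satisfy
\begin{gather}
\zeta_{\alpha,T}=x^\alpha\tau(r_\alpha^{-1})T+\sum_{\beta\lhd\alpha}x^\beta v_\beta\qquad(v_\beta\in V_\tau),\label{tri}\\
Y_i\zeta_{\alpha,T}=\nu_{\alpha,T}(i)\zeta_{\alpha,T},\qquad \nu_{\alpha,T}(i)=\alpha_i+\kappa c(r_\alpha(i),T).\label{eig}
\end{gather}
The Yang--Baxter graph generates them from $\zeta_{0,T}=T$. Put $s_i=(i,i+1)$, $w_0=(1,2,\ldots,N)$ and $\Phi\alpha=(\alpha_2,\ldots,\alpha_N,\alpha_1+1)$. The \emph{affine step} and, for $\alpha_i<\alpha_{i+1}$, the \emph{step} are
\[
\zeta_{\Phi\alpha,T}=x_Nw_0^{-1}\zeta_{\alpha,T},\qquad
\zeta_{s_i\alpha,T}=\Bigl(s_i+\frac{\kappa}{\nu_{\alpha,T}(i+1)-\nu_{\alpha,T}(i)}\Bigr)\zeta_{\alpha,T}.
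\]
In these cases $r_{\Phi\alpha}=r_\alpha w_0$ and $r_{s_i\alpha}=r_\alpha s_i$. For each partition $\lambda$ the space $M_\lambda=\operatorname{span}\{\zeta_{\alpha,T}:\alpha^+=\lambda,\ T\in\mathcal Y(\tau)\}$ is $\SN$-invariant.

The symmetric Jack polynomials form a basis of the symmetric polynomials, indexed by the column-strict tableaux of shape $\tau$. Such a tableau determines the partition $\lambda$ of its entries and two elements $T_R,T_S\in\mathcal Y(\tau)$. We write $J_{\lambda,T}$ with $T=T_S$. For a positive integer $g$ depending on the tableau,
\begin{equation}\label{J}
J_{\lambda,T}=\frac1g\sum_{w\in\SN}w\zeta_{\lambda^-,T_R}.
\end{equation}
The coefficient of $\zeta_{\lambda,T}$ in $J_{\lambda,T}$ is $1$, and $f(Y)J_{\lambda,T}=f(\nu_{\lambda,T})J_{\lambda,T}$ for every symmetric polynomial $f$. Multiplication by $x_1\cdots x_N$ adds $1$ to each $\lambda_i$, which extends the basis to Laurent polynomials. For $\tau=(N)$ we have $c(i,T)=N-i$, and $J_{\lambda,T}$ is the monic Jack polynomial $P_\lambda$ with Jack parameter $1/\kappa$.

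Throughout, $C$ and $c$ denote positive constants that may change from line to line. They may depend on $\tau$, and on $\kappa$ when a real $\kappa$ has been fixed. They never depend on $x$, on the labels of a polynomial, or on the variable $t$. The supremum norm on $\TT^N$ is $\|\cdot\|_\infty$.

\begin{lemma}\label{path}
The polynomial $\zeta_{\alpha,T}$ is obtained from $T$ by affine steps and operators
\[
s_i+\frac{\kappa}{n+\kappa(c(a,T)-c(b,T))},\qquad a<b,\quad 1\le n\le\alpha_a^+-\alpha_b^+,
\]
where each triple $(a,b,n)$ is used at most once.
\end{lemma}

\begin{proof}
An exponent with $\alpha_i>\alpha_{i+1}$ is reached by a step from $s_i\alpha$. A nonzero nondecreasing exponent is reached by an affine step. By induction there is a path from $0$ to $\alpha$.

For $a<b$ let $m_{ab}(\beta)$ be $\beta_a^+-\beta_b^+$ if $r_\beta^{-1}(a)<r_\beta^{-1}(b)$, and $\beta_a^+-\beta_b^+-1$ otherwise. An affine step moves the first entry to the end, raises it by $1$, and preserves the rank of every entry. Hence it changes no $m_{ab}$. A step from $\beta$ uses the triple $a=r_\beta(i+1)$, $b=r_\beta(i)$, $n=\beta_a^+-\beta_b^+$. It raises this $m_{ab}$ from $n-1$ to $n$ and fixes the others.
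\end{proof}

In particular all poles in $\kappa$ are nonzero rational numbers.

\begin{corollary}\label{sup}
(i) If $\kappa=\ii t$ with $t\in\mathbb R$, then $\|\zeta_{\alpha,T}\|_\infty\le Ce^{C|t|}$.

(ii) If $\kappa\ge0$, then $\|P_\lambda\|_\infty\le C(1+\lambda_1-\lambda_N)^{\kappa N(N-1)/2}$.
\end{corollary}

\begin{proof}
Fix $x\in\TT^N$ and use the Hilbert seminorm $(\sum_w|p(xw)|^2)^{1/2}$. Affine steps are isometries and $s_i$ is an isometric involution. So $s_i+b$ has norm at most $\max|b\pm1|$. For $b=\ii t/(n+\ii td)$ with $|d|<N$,
\[
|b\pm1|^2=\frac{n^2+t^2(d\pm1)^2}{n^2+t^2d^2}\le1+\frac{N^2t^2}{n^2}.
\]
Since $\prod_{n\ge1}(1+N^2t^2/n^2)\le e^{\pi N|t|}$, Lemma \ref{path} gives (i). For $\tau=(N)$ the content differences in the lemma are positive, so the norms are at most $1+\kappa/n$. Now (ii) follows from (\ref{J}) and $\prod_{n\le m}(1+\kappa/n)\le C(1+m)^\kappa$.
\end{proof}

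On the line $\operatorname{Re}\kappa=1$ we need only the coefficients near the leading term. Put $z_k=x_{k+1}/x_k$ for $1\le k<N$. Each $x_i/(x_i-x_j)$ is a power series in $z$, with constant term $1$ if $i<j$ and $0$ if $i>j$. If $\mu\preceq\lambda$ then $x^{\mu-\lambda}$ is a monomial in $z$; call its degree the \emph{depth} of $\mu$. For real $t\ne0$ set
\[
\eta=2e^{|t|}+1/|t|.
\]

\begin{lemma}\label{coef}
Let $\kappa=1+\ii t$ with $t\ne0$. Then $x^{-\lambda}J_{\lambda,T}$ is a polynomial in $z$. Its coefficients of degree at most $k$ have norm at most $\eta^{C_k}$, where $C_k$ depends only on $k$ and $\tau$.
\end{lemma}

\begin{proof}
Since $\mu\preceq\mu^+$, formula (\ref{J}) reduces the claim to a bound on the coefficients $v_\mu$ of $\zeta_{\alpha,T'}$, where $\alpha^+=\lambda$, for $\mu$ in
\[
I=\{\mu\unlhd\alpha:\ \mu^+\text{ has depth at most }k\}.
\]
This set has at most $N!(k+1)^{N-1}$ elements. If $\mu\in I$ and $\mu\lhd\mu'\unlhd\alpha$, then $\mu'\in I$.

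Expanding the divided differences in (\ref{Y}) gives
\[
Y_i(x^\mu v)=x^\mu\bigl(\mu_i+\kappa\tau(r_\mu)^{-1}\omega_{r_\mu(i)}\tau(r_\mu)\bigr)v+\kappa\sum_{\beta\lhd\mu}x^\beta R_{\beta\mu}v.
\]
Each $j\ne i$ contributes $0$ or $\pm\tau(i,j)$ to $R_{\beta\mu}$, so $\|R_{\beta\mu}\|\le N$.

Given $\mu\ne\alpha$ in $I$, choose $i$ with $\mu_i\ne\alpha_i$ and take the coefficient of $x^\mu$ in (\ref{eig}). The matrix acting on $v_\mu$ is normal, with eigenvalues $n+\kappa d$ for integers $n\ne0$ and $d$. These have modulus at least $\min(1,|t|)\ge1/\eta$. Also $|\kappa|\le\eta$. Therefore $|v_\mu|\le N\eta^2\sum_{\mu'\rhd\mu}|v_{\mu'}|$, and downward induction on $I$ finishes the proof.
\end{proof}

\section{The matrix function and the Hermitian form}\label{matrix}

Let $\TT^N_{reg}$ be the complement of the mirrors in $\TT^N$. Let $\mathcal C_0$ be its component $\theta_1<\cdots<\theta_N<\theta_1+2\pi$, and let $x_0\in\mathcal C_0$ have $\theta_j=2\pi(j-1)/N$. Put $\gamma=\frac1N\sum_ic(i,T)$. For $\kappa\in\mathbb C$ let $L_\kappa$ be the solution on $\mathcal C_0$ of the integrable system
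\begin{equation}\label{L}
\vartheta_iL_\kappa=\kappa L_\kappa\Bigl\{\sum_{j\ne i}\frac{x_i}{x_i-x_j}\tau(i,j)-\gamma\Bigr\},\qquad L_\kappa(x_0)=I.
\end{equation}
It is entire in $\kappa$. It is extended to $\TT^N_{reg}$ as in \cite[Sec.~3]{D3}; then $L_\kappa(xw)$ is a unitary matrix times $L_\kappa(x)\tau(w)$. Thus $|L_\kappa p|$ is a symmetric function when $p$ is symmetric. In the normalized tableau basis $L_\kappa^{-1}=L_{-\kappa}^{tr}$, because $L_\kappa L_{-\kappa}^{tr}$ has derivative zero.

We use the following results of \cite{D2}, stated in \cite[Sec.~4]{D3}. For $-1/h<\kappa<1/h$ there is a positive-definite matrix $B$ such that $L=B^{1/2}L_\kappa$ is square-integrable for the normalized Haar measure $m$, the weight $K=L^*L$ satisfies $K(xw)=\tau(w)^{-1}K(x)\tau(w)$, and $\int K\dm=I$. For the inner product
\[
\langle f,g\rangle=\int_{\TT^N}f^*Kg\dm
\]
on Laurent polynomials, the $Y_i$ are symmetric operators. The $\zeta_{\alpha,T}$ are mutually orthogonal, and so are the $J_{\lambda,T}$. For a partition $\lambda$,
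\begin{equation}\label{norm}
\|\zeta_{\lambda,T}\|^2=|T|^2\prod_{i<j}\prod_{n=1}^{\lambda_i-\lambda_j}\Bigl(1-\frac{\kappa^2}{(n+\kappa(c(i,T)-c(j,T)))^2}\Bigr).
\end{equation}
All factors lie in $(0,1]$. The corresponding infinite product is
\begin{equation}\label{DT}
D_T=\prod_{i<j}G\bigl(c(i,T)-c(j,T)\bigr),\qquad
G(d)=\frac{\Gamma(1+d\kappa)^2}{\Gamma(1+(d-1)\kappa)\,\Gamma(1+(d+1)\kappa)}.
\end{equation}
Hence
\begin{equation}\label{low}
\|J_{\lambda,T}\|^2\ge\|\zeta_{\lambda,T}\|^2\ge|T|^2D_T>0.
\end{equation}

The next lemma differentiates a norm along a path, as in \cite[Sec.~6]{O1}. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

\begin{lemma}\label{gron}
Suppose a matrix function on $\mathcal C_0$ satisfies
\[
\mathrm dF=F\Bigl\{\kappa\sum_{i<j}\sigma_{ij}\,\mathrm d\log|x_i-x_j|+\sum_j(\ii A_j+R_j)\,\mathrm d\theta_j\Bigr\},
\]
where the $\sigma_{ij}$ are Hermitian involutions, the $A_j$ are Hermitian, and $\|R_j\|\le b$. Then
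\[
\Theta(x)^{-1}\|F(x_0)\|_2\le\|F(x)\|_2\le\Theta(x)\|F(x_0)\|_2,
\]
where $\Theta=e^{C(b+|\kappa|)}|\delta|^{-|\operatorname{Re}\kappa|}$ and $C$ depends only on $N$.
\end{lemma}

\begin{proof}
Skew-Hermitian terms do not contribute to $\mathrm d\operatorname{tr}FF^*$. So for $F\ne0$,
\[
\bigl|\mathrm d\log\|F\|_2\bigr|\le|\operatorname{Re}\kappa|\sum_{i<j}\bigl|\mathrm d\log|x_i-x_j|\bigr|+b\sum_j|\mathrm d\theta_j|.
\]
Take $0\le\theta_1<2\pi$ and integrate along the segment from $x_0$ to $x$ in the coordinates $\theta$. Each $\theta_j-\theta_i$ with $i<j$ moves monotonically in $(0,2\pi)$. Hence the variation of $\log|x_i-x_j|$ is at most $C-\log|x_i-x_j|$.
\end{proof}

We have
\begin{equation}\label{cot}
\frac{\ii x_i}{x_i-x_j}-\frac\ii2=\frac{\ii x_j}{x_i-x_j}+\frac\ii2=\frac12\cot\frac{\theta_i-\theta_j}2=\frac{\partial}{\partial\theta_i}\log|x_i-x_j|.
\end{equation}
So the lemma applies to (\ref{L}) with $b=C|\kappa|$, and gives
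\begin{equation}\label{Lbd}
\|L_\kappa(x)^{\pm1}\|\le Ce^{C|\kappa|}\,|\delta(x)|^{-|\operatorname{Re}\kappa|}\qquad(\kappa\in\mathbb C).
\end{equation}

Locally $\Lambda=(x_1\cdots x_N)^{\kappa\gamma}L_\kappa$ solves the Knizhnik--Zamolodchikov system
\begin{equation}\label{KZ}
\mathrm d\Lambda=\kappa\Lambda\sum_{i<j}\tau(i,j)\,\mathrm d\log(x_i-x_j).
\end{equation}
Suppose $2\kappa\notin\mathbb Z$, and let $a\in\mathbb C^N$ lie on the mirror $x_i=x_j$ and on no other. Put $u=x_i-x_j$ and $\sigma=\tau(i,j)$. The Frobenius method (see \cite[Sec.~5]{D2}, \cite[Sec.~4]{SA}) gives a fundamental solution of (\ref{KZ}) of the form
\begin{equation}\label{frob}
u^{\kappa\sigma}W(x),\qquad W\text{ holomorphic near }a,\quad W(a)=I,\quad W(x(i,j))=\sigma W(x)\sigma.
\end{equation}

\section{The shift operator}\label{shift}

Shift operators for systems such as (\ref{KZ}) are known from Felder and Veselov \cite{FV}, Opdam \cite{O2}, and Berest and Chalykh \cite{BC}. We need one that is polynomial in $\kappa$ and takes symmetric polynomials to polynomials, so we include the monodromy argument.

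\begin{proposition}\label{S}
There is a matrix $S(x;\kappa)$, homogeneous in $x$, such that $\delta S$ is polynomial in $x$ and $\kappa$ and:
\begin{enumerate}
\item[(i)] $S\nabla_i^\kappa=\nabla_i^{\kappa-1}S$ for all $i$;
\item[(ii)] $S(xw)=\operatorname{sgn}(w)\tau(w)^{-1}S(x)\tau(w)$;
\item[(iii)] $(\delta S)(I+\tau(i,j))=0$ on $x_i=x_j$;
\item[(iv)] the polynomial $\Delta(\kappa)=\det S(x_0;\kappa)$ is not zero.
\end{enumerate}
If $p$ is a symmetric polynomial, then $Sp$ is an antisymmetric polynomial.
\end{proposition}

\begin{proof}
Normalize a solution $\Lambda_\kappa$ of (\ref{KZ}) to be $I$ at a real point with $x_1>\cdots>x_N$. Continuation along the positive half-turn exchanging $x_i$ and $x_{i+1}$ gives
\[
\Lambda_\kappa(xs_i)=g_i(\kappa)\Lambda_\kappa(x)\tau(s_i),
\]
with $g_i$ entire and $g_i(0)=\tau(s_i)$. The matrices $t_i=e^{\pi\ii\kappa}g_i$ satisfy the braid relations. By (\ref{frob}) and continuity they satisfy $(t_i-e^{2\pi\ii\kappa})(t_i+1)=0$. So they represent the Hecke algebra of $\SN$.

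For small $\kappa$ this representation is the irreducible one deforming $\tau$. Its character values on words in the $t_i$ are polynomials in $e^{2\pi\ii\kappa}$ (see \cite{GP}). By analyticity these traces have period $1$ in $\kappa$.

Now fix a transcendental $\kappa$. The Hecke algebra is then semisimple, so the representations at $\kappa$ and $\kappa-1$ are isomorphic. After multiplying $\Lambda_{\kappa-1}$ on the left by a constant matrix, its half-turn matrices are $-g_i(\kappa)$. The half-turns generate the braid group. Hence $S=\Lambda_{\kappa-1}^{-1}\Lambda_\kappa$ is single-valued and invertible off the mirrors, and satisfies (i) and (ii). It is homogeneous of degree $N\gamma$.

Near a point on exactly one mirror, (\ref{frob}) gives
\[
S=W_{\kappa-1}^{-1}\,u^{-(\kappa-1)\sigma}A\,u^{\kappa\sigma}\,W_\kappa
\]
with $A$ constant. The blocks of $A$ that interchange the eigenspaces of $\sigma$ are multiplied by $u^{\pm(2\kappa-1)}$. They vanish because $S$ is single-valued. Thus $S=W_{\kappa-1}^{-1}Au^\sigma W_\kappa$. So $\delta S$ is holomorphic there, and (iii) holds because $W_\kappa$ commutes with $\sigma$ on the mirror. The remaining singular set has codimension two. Therefore $\delta S$ is entire and, being homogeneous, a polynomial.

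Conditions (i)--(iii) are homogeneous linear equations over $\mathbb Q(\kappa)$ for the finitely many coefficients of $\delta S$. The function $\det S(x_0)$ does not vanish identically on their complex solution space. So it is nonzero at some solution over $\mathbb Q(\kappa)$. Clear denominators and replace the transcendental number $\kappa$ by a variable.

Finally, a symmetric $p$ satisfies $p=\tau(i,j)p$ on $x_i=x_j$. By (iii), $\delta$ divides $\delta Sp$. Antisymmetry follows from (ii).
\end{proof}

\begin{proposition}\label{inter}
If $p$ is a symmetric $V_\tau$-valued polynomial and $f$ is a symmetric scalar polynomial, then $f(Y^{\kappa-1})Sp=Sf(Y^\kappa)p$.
\end{proposition}

\begin{proof}
We use the standard construction of the commuting Hamiltonians \cite{O1,O2}. Let $\mathcal B$ be the algebra of scalar operators $\sum_wX_ww$, where each $X_w$ is a polynomial in the $\vartheta_i$ with coefficients in the ring generated by the $x_i/(x_i-x_j)$. Put
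\[
y_i^\kappa=\vartheta_i-\kappa\sum_{j\ne i}\frac{x_{\max(i,j)}}{x_i-x_j}(i,j)\in\mathcal B.
\]
The $\nabla_i^\kappa$ commute and are permuted by $\SN$. So the substitutions
\[
\vartheta_i\mapsto\nabla_i^\kappa,\ w\mapsto w\qquad\text{and}\qquad \vartheta_i\mapsto\nabla_i^{\kappa-1},\ w\mapsto\operatorname{sgn}(w)w
\]
define representations of $\mathcal B$. The first sends $y_i^\kappa$ to $Y_i^\kappa$, and the second sends $y_i^{1-\kappa}$ to $Y_i^{\kappa-1}$. The first is faithful for $\tau=(N)$. Hence the $y_i^\kappa$ commute and $f(y^\kappa)$ commutes with $\SN$.

Write $f(y^\kappa)=\sum X_ww$ and $H_f^\kappa=\sum X_w$. Since $p$ is symmetric and $Sp$ is antisymmetric,
\[
f(Y^\kappa)p=H_f^\kappa(x,\nabla^\kappa)p,\qquad f(Y^{\kappa-1})Sp=H_f^{1-\kappa}(x,\nabla^{\kappa-1})Sp.
\]
By Proposition \ref{S}(i) it remains to prove $H_f^\kappa=H_f^{1-\kappa}$. We may take $\kappa$ irrational.

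The operator $H_f^\kappa$ agrees with $f(y^\kappa)$ on symmetric functions, so these differential operators commute as $f$ varies. For $f=\sum x_i^2$ one obtains $\mathcal H$ (see \cite[Sec.~3]{D3}), which is unchanged by $\kappa\mapsto1-\kappa$. Expand $H_f^\kappa=\sum_nz^n\ell_n(\vartheta)$. For $\tau=(N)$, the coefficient of $x^\lambda$ in the eigenvalue equation for $P_\lambda$ shows that $\ell_0$ and $f$ agree at all points $(\lambda_i+\kappa(N-i))_i$. Thus $\ell_0=f$.

Therefore $H_f^\kappa-H_f^{1-\kappa}$ has no constant term and commutes with $\mathcal H=\sum\vartheta_i^2+O(z)$. Suppose it had a nonzero term $x^{\beta}\ell(\vartheta)$ of least degree in $z$. Then $\beta\ne0$, and the coefficient of $x^\beta$ in the commutator would be $\{\sum(\vartheta_i+\beta_i)^2-\sum\vartheta_i^2\}\ell(\vartheta)\ne0$, a contradiction.
\end{proof}

\section{Bounds for the symmetric wavefunctions}\label{bounds}

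\subsection{Interpolation in the parameter}

\begin{proposition}\label{line}
If $\kappa=1+\ii t$ with $t\ne0$, then $|\Delta(\kappa)L_\kappa J_{\lambda,T}|\le\eta^C$ on $\TT^N_{reg}$.
\end{proposition}

\begin{proof}
Expand the antisymmetric polynomial $q=SJ_{\lambda,T}$ in the nonsymmetric Jack polynomials with parameter $\kappa-1=\ii t$. These form a basis by (\ref{tri}). By Proposition \ref{inter}, only those whose eigenvalue vector is a permutation of $(\lambda_i+\kappa c(i,T))_i$ occur. Taking real parts shows that their exponents are permutations of
\[
\mu=(\lambda_i+c(i,T))_{i=1}^N.
\]
Thus $q=\sum_{\beta}Z_\beta(a_\beta)$, summed over the permutations $\beta\in\mathbb N_0^N$ of $\mu$. Here $Z_\beta(a)$ is the combination of the $\zeta_{\beta,T'}$, $T'\in\mathcal Y(\tau)$, with leading term $x^\beta a$. By Corollary \ref{sup}, the supremum norm of $Z_\beta(a)$, and hence each of its coefficients, is at most $Ce^{C|t|}|a|$.

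Let $q_\beta$ be the coefficient of $x^\beta$ in $q$. Antisymmetry gives $|q_\beta|=|q_\mu|$ for these $\beta$. By triangularity,
\[
|a_\beta|\le|q_\mu|+Ce^{C|t|}\sum_{\beta'\rhd\beta}|a_{\beta'}|.
\]
There are at most $N!$ indices, so
\begin{equation}\label{q}
\|q\|_\infty\le Ce^{C|t|}|q_\mu|.
\end{equation}

Since $\delta S$ is a homogeneous polynomial, $S$ is a fixed Laurent monomial times a power series in $z$ whose coefficients are polynomials in $\kappa$. The difference $\mu-\lambda$ depends only on $T$. So $q_\mu$ involves a bounded number of coefficients of this series and of $x^{-\lambda}J_{\lambda,T}$, all of bounded degree. Lemma \ref{coef} gives $|q_\mu|\le\eta^C$.

By Proposition \ref{S}(i), the matrix $X=L_{\kappa-1}SL_\kappa^{-1}$ satisfies $\vartheta_iX=\gamma X$. On $\mathcal C_0$ it is therefore $S(x_0)$ times a scalar of modulus one. Using (\ref{Lbd}) at the parameter $\ii t$,
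\[
|S(x_0)L_\kappa(x)J_{\lambda,T}(x)|=|L_{\ii t}(x)q(x)|\le\eta^C.
\]
Multiply by the adjugate of $S(x_0)$, which is polynomial in $\kappa$. Symmetry extends the bound to $\TT^N_{reg}$.
\end{proof}

Let $\Sigma=\{n/d:\ n,d\in\mathbb Z,\ 1\le n\le d<h\}$. This finite set does not meet $[0,1/h]$.

\begin{theorem}\label{strip}
For each $\kappa\in[0,1]\setminus\Sigma$ there is a constant $C$ such that
\[
|L_\kappa(x)J_{\lambda,T}(x)|\le C
\]
for all $x\in\TT^N_{reg}$ and all $J_{\lambda,T}$.
\end{theorem}

\begin{proof}
Choose an integer $k$ larger than the exponent in Proposition \ref{line}, and put
\[
Q(\kappa)=\Delta(\kappa)(\kappa-1)^k\prod_{1\le n\le d<h}(n-d\kappa)^{N(N-1)/2}.
\]
Fix $x,\lambda,T$ and consider $F(\kappa)=e^{\kappa^2}Q(\kappa)L_\kappa(x)J_{\lambda,T}(x)$. By Lemma \ref{path} and (\ref{J}), $F$ is holomorphic on the closed strip $0\le\operatorname{Re}\kappa\le1$. It tends to $0$ at infinity in the strip, by (\ref{Lbd}) and because $J_{\lambda,T}(x)$ is rational in $\kappa$.

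On both boundary lines $|F|\le Ce^{-t^2+C|t|}$, where $t=\operatorname{Im}\kappa$ and $C$ is independent of $x,\lambda,T$. On the left line this follows from Corollary \ref{sup}(i), (\ref{J}) and (\ref{Lbd}). On the right line it follows from Proposition \ref{line} and the choice of $k$. The maximum principle gives $|F|\le C$ throughout the strip.

This proves the claim at every point where $Q\ne0$. Suppose $Q$ vanishes at $\kappa_0\in(0,1)\setminus\Sigma$. Then $L_\kappa J_{\lambda,T}$ is holomorphic on a fixed small closed disc about $\kappa_0$ in the strip, and we may assume $Q\ne0$ on its boundary. Apply the maximum principle on that disc. The case $\kappa=0$ is contained in Corollary \ref{sup}(i).
\end{proof}

\begin{corollary}
There is a constant $C_N$ such that $|\delta|^\kappa|P_\lambda|\le C_N$ on $\TT^N$ for all $\lambda$ and all $0\le\kappa\le1$.
\end{corollary}

\begin{proof}
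For $\tau=(N)$ we have $L_\kappa=|\delta/\delta(x_0)|^\kappa$ and may take $S=\delta$. Then $q_\mu=1$ in (\ref{q}), and $P_\lambda$ has no poles in the strip. So the preceding proof works with $Q=1$.
\end{proof}

For $N=2$ this is, apart from the constant, the classical inequality for Gegenbauer polynomials \cite[Sec.~7.33]{Sz}.

\subsection{Comparison with the base state}

To obtain decay at collisions we show that the densities are weak subsolutions for the scalar Jack operator
\[
\mathcal A=\sum_i\vartheta_i^2+\kappa\sum_{i<j}\frac{x_i+x_j}{x_i-x_j}(\vartheta_i-\vartheta_j).
\]
We then apply its heat semigroup, a standard device for bounding eigenfunctions \cite{Da}. Let $\mathcal F$ be the space of symmetric scalar Laurent polynomials that are homogeneous of degree zero.

\begin{lemma}\label{sub}
Let $|\kappa|<1/h$, $\rho=\rho_{\lambda,T}$ and $E=\sum_i\nu_{\lambda,T}(i)^2$. If $\phi\in\mathcal F$ and $\phi\ge0$ on $\TT^N$, then
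\[
\int\rho\,\mathcal A\phi\dm\le2E\int\rho\,\phi\dm.
\]
\end{lemma}

\begin{proof}
Let $p=J_{\lambda,T}/\|J_{\lambda,T}\|$ and $\phi_i=\vartheta_i\phi$. From (\ref{Y}) we get $[Y_i,\phi]=\phi_i$ and
\[
\sum_i[Y_i,[Y_i,\phi]]=\sum_i\vartheta_i^2\phi+2\kappa\sum_{i<j}x_j\frac{\phi_i-\phi_j}{x_i-x_j}\,(i,j).
\]
Apply both sides to $p$ and pair with $p$. On the right $(i,j)p=p$. Also $2x_j$ may be replaced by $x_i+x_j$, since $\rho$ and the divided difference are invariant under $(i,j)$. So the right side gives $\int\rho\,\mathcal A\phi\dm$. The left side gives
\[
2E\langle p,\phi p\rangle-2\sum_i\langle Y_ip,\phi Y_ip\rangle\le2E\langle p,\phi p\rangle.
\]
\end{proof}

\begin{lemma}\label{heat}
Let $\kappa>0$, $0<t\le1$, and let $\phi\in\mathcal F$ be nonnegative on $\TT^N$. Then $\phi^t=e^{-t\mathcal A}\phi$ is nonnegative and
\[
\int\phi^t\dm\le Ct^{-\kappa N(N-1)/2}\int\phi\,\psi_0^2\dm.
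\]
\end{lemma}

\begin{proof}
The Jack Laurent polynomials $P_\mu$ with $\sum\mu_i=0$ form a basis of $\mathcal F$, orthogonal for $\psi_0^2\dm$. Their $\mathcal A$-eigenvalues are $\sum\mu_i^2+\kappa\sum_{i<j}(\mu_i-\mu_j)$ (see \cite[VI.10]{Mac}, \cite{O1}). This defines $\phi^t$ as a finite sum, and shows that $I_0=\int\phi^t\psi_0^2\dm$ is independent of $t$.

In angular coordinates,
\[
-\mathcal A=\sum_i\partial_{\theta_i}^2+\kappa\sum_{i<j}\cot\frac{\theta_i-\theta_j}2\,(\partial_{\theta_i}-\partial_{\theta_j}).
\]
At a minimum of a real $f\in\mathcal F$, the $(i,j)$ term is $0$ if $x_i\ne x_j$, and is $\kappa(\partial_{\theta_i}-\partial_{\theta_j})^2f\ge0$ if $x_i=x_j$. So $-\mathcal Af\ge0$ there. Consequently, for $\varepsilon>0$, the function $\phi^t+\varepsilon(1+t)$ cannot have a first zero as $t$ increases. Hence $\phi^t\ge0$.

The function $x^{-\mu}P_\mu\prod_{i<j}(1-x_j/x_i)^\kappa$ is holomorphic in the unit polydisc in $z$, continuous on its closure, and equal to $1$ at $z=0$. So $\int|P_\mu|^2\psi_0^2\dm\ge1$. The orthogonal expansion and Corollary \ref{sup}(ii) now give
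\[
\|\phi^t\|_\infty\le CI_0\sum_\mu e^{-t\sum\mu_i^2}(1+\mu_1-\mu_N)^{\kappa N(N-1)}\le CI_0\,t^{-(N-1)(1+N\kappa)/2}.
\]

Next we claim that $m\{|\delta|^2\le\varepsilon\}\le C\varepsilon^{1/N}$. Dyson's integral \cite{FW} states that
\[
\int|\delta|^{2s}\dm=\frac{\Gamma(1+Ns)}{\Gamma(1+s)^N}\qquad(\operatorname{Re}s>-1/N).
\]
Let $x$ have law $m$ and let $X_1,\ldots,X_N$ be standard exponential variables, all independent. Taking $s$ imaginary shows that $|\delta(x)|^2X_1\cdots X_N$ has the law of $X_1^N$. Therefore
\[
(1-e^{-1})^N\,m\{|\delta|^2\le\varepsilon\}\le\Pr(X_1^N\le\varepsilon)\le\varepsilon^{1/N},
\]
as claimed. Splitting the integral at $|\delta|^2=\varepsilon$ gives
\[
\int\phi^t\dm\le\varepsilon^{-\kappa}I_0+C\varepsilon^{1/N}t^{-(N-1)(1+N\kappa)/2}I_0.
\]
Take $\varepsilon=t^{N(N-1)/2}$.
\end{proof}

\begin{theorem}\label{main}
Suppose $-1/h<\kappa<1/h$. There is a constant $C=C(\tau,\kappa)$ such that for all $J_{\lambda,T}$ and all $x\in\TT^N_{reg}$,
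\[
\rho_{\lambda,T}(x)\le
\begin{cases}
C\min\bigl\{1,\ (1+\lambda_1-\lambda_N)^{\kappa N(N-1)}\psi_0(x)^2\bigr\},&\kappa\ge0,\\[2pt]
C\psi_0(x)^2,&\kappa<0.
\end{cases}
\]
In particular, for $\kappa>0$ every wavefunction $LJ_{\lambda,T}$ extends continuously to $\TT^N$ and vanishes at all collisions.
\end{theorem}

\begin{proof}
Write $\rho=\rho_{\lambda,T}$. For $\kappa\ge0$, Theorem \ref{strip} and (\ref{low}) give $\rho\le C$. This settles $\kappa=0$.

Let $\kappa>0$. We may assume $\lambda_N=0$, so that $E\le N(1+\lambda_1)^2$. For nonnegative $\phi\in\mathcal F$, Lemmas \ref{sub} and \ref{heat} show that $e^{2Et}\int\rho\,\phi^t\dm$ is nondecreasing on $0\le t\le1$. With $t=(1+\lambda_1)^{-2}$ and $\rho\le C$ we obtain
\[
\int\rho\,\phi\dm\le C\int\phi^t\dm\le C(1+\lambda_1)^{\kappa N(N-1)}\int\phi\,\psi_0^2\dm.
\]
Both $\rho$ and $\psi_0$ are invariant under permutations and simultaneous rotation. By averaging, the resulting inequality holds for every nonnegative trigonometric polynomial $\phi$. Fej\'er kernels then give the pointwise bound on $\TT^N_{reg}$, where both functions are continuous.

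Let $\kappa<0$. Define $F(x):M_\lambda\to V_\tau$ by $F(x)p=L(x)p(x)$, where $M_\lambda$ carries the inner product $\langle\cdot,\cdot\rangle$. By (\ref{Y}) and (\ref{L}),
\[
\vartheta_iF=F\Bigl\{Y_i-\kappa\gamma+\kappa\sum_{j\ne i}\frac{x_{\max(i,j)}}{x_i-x_j}(i,j)\Bigr\}.
\]
The operators $Y_i$ and $(i,j)$ are Hermitian on $M_\lambda$. So by (\ref{cot}), Lemma \ref{gron} applies with $b=0$. Since
\[
\int\|F\|_2^2\dm=\dim M_\lambda\le N!\dim V_\tau,
\]
the lower bound in that lemma gives $\|F(x_0)\|_2\le C$. The upper bound then gives $\rho\le\|F\|_2^2\le C|\delta|^{2\kappa}$ on $\mathcal C_0$, and symmetry completes the proof.
\end{proof}

\subsection{Sharpness}

A probability density has supremum at least $1$, so the bound $\rho_{\lambda,T}\le C$ has the correct order for every state. The interval and the exponents are also optimal.

\begin{proposition}
Suppose $\dim V_\tau\ge2$.
\begin{enumerate}
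\item[(i)] If $0<|\kappa|<1/h$, some density is comparable to $\psi_0^2$ near a point of a mirror.
\item[(ii)] If $\kappa$ is real, irrational and outside $[0,1]$, some $L_\kappa J_{\lambda,T}$ is unbounded.
\item[(iii)] If $0<\kappa<1/h$, the exponent $\kappa N(N-1)$ in Theorem \ref{main} cannot be lowered.
\end{enumerate}
\end{proposition}

\begin{proof}
The Jack polynomial $p_0$ of least degree has degree $\sum(i-1)\tau_i<N(N-1)/2$, so $\delta$ does not divide it. Choose $a\in\TT^N$ on exactly one mirror with $p_0(a)\ne0$, and use (\ref{frob}). The part of $Wp_0$ with $\sigma=1$ is nonzero at $a$, and the part with $\sigma=-1$ is divisible by $u$. So for $\kappa<1/2$ with $2\kappa\notin\mathbb Z$, the function $|L_\kappa p_0|$ is comparable to $|u|^\kappa$ near $a$. This proves (i), and (ii) for $\kappa<0$.

For $\kappa>1$ take $v\ne0$ with $\sigma v=-v$. Take a scalar polynomial $g$ that equals $1$ at $a$ and vanishes to second order at the other points of the orbit of $a$. Then
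\[
p=\sum_ww(ugv)=2uv+O(|x-a|^2).
\]
Along a curve through $a$ transverse to the mirror, $|L_\kappa p|\ge c|u|^{1-\kappa}$. Since $p$ is a finite combination of the $J_{\lambda,T}$, (ii) follows.

For (iii), suppose $\rho_{\lambda,T}\le C(1+\lambda_1-\lambda_N)^s\psi_0^2$ for all labels, where $s\ge0$. Fix $0<\varepsilon<1$. Put $U(r)=\{x:\max|x_i-x_j|\le r\}$ and
\[
p_n=p_0\prod_{i<j}\Bigl|\frac1n\sum_{l=0}^{n-1}(x_i/x_j)^l\Bigr|^{2k}.
\]
Constants may now depend on $k$. The product is at least $c$ on $U(1/n)$ and at most $Cn^{-2k\varepsilon}$ outside $U(n^{\varepsilon-1})$. By (\ref{Lbd}), $|Lp_0|^2\ge c|\delta p_0|^2$, and the right side is real-analytic and not identically zero. So $\|p_n\|^2\ge cn^{-b}$ for some $b$ independent of $k$. Choose $k$ with $4k\varepsilon>b$. For large $n$, at least half the mass of $|Lp_n|^2$ then lies in $U(n^{\varepsilon-1})$.

The symmetric Laurent polynomial $p_n$ is homogeneous, with exponents $O(n)$. It is therefore a combination of $O(n^{N-1})$ of the $J_{\lambda,T}$, each with $\lambda_1-\lambda_N=O(n)$. The Cauchy--Schwarz inequality gives $|Lp_n|^2/\|p_n\|^2\le Cn^{N-1+s}\psi_0^2$. Integrating over $U(n^{\varepsilon-1})$ yields
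\[
\tfrac12\le Cn^{N-1+s}\,n^{(\varepsilon-1)(N-1+\kappa N(N-1))}.
\]
Let $n\to\infty$ and then $\varepsilon\to0$ to get $s\ge\kappa N(N-1)$.
\end{proof}

\section{The normalization of the weight function}\label{normal}

We recover $K$ from the limit of $\zeta_{\lambda,T}$ as all gaps $\lambda_i-\lambda_{i+1}$ tend to infinity; we write $\lambda\to\infty$ for this. The method is Szeg\H{o}'s \cite{Sz}. For scalar weights in several variables, such limits were studied by Ruijsenaars \cite{R} and van Diejen \cite{vD}. Let $D$ be the diagonal operator $T\mapsto D_TT$, with $D_T$ from (\ref{DT}).

\begin{theorem}\label{szego}
Suppose $-1/h<\kappa<1/h$. There is a unique matrix power series $\Xi(z)$ with
\begin{equation}\label{Xi}
\nabla_i\Xi=\kappa\,\Xi\,\omega_i\quad(1\le i\le N),\qquad\Xi(0)=I.
\end{equation}
It converges for $|x_1|>\cdots>|x_N|$ and continues analytically to each point of $\TT^N_{reg}$. There
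\[
K=(\Xi^{-1})^*D\,\Xi^{-1},\qquad \det K=|\delta|^{2\kappa\operatorname{tr}\tau(1,2)}\prod_{T\in\mathcal Y(\tau)}D_T.
\]
In particular $B$ is the value of $(\Xi^{-1})^*D\,\Xi^{-1}$ at $x_0$.
\end{theorem}

\begin{proof}
In (\ref{Xi}) the $(T',T)$ entry of the coefficient of $x^\beta$ is multiplied by $\beta_i+\kappa(c(i,T')-c(i,T))$, and the other terms involve coefficients of lower degree in $z$. This factor is nonzero when $\beta_i\ne0$. Uniqueness follows.

Let $\mathcal L$ be the Hilbert space of functions $f$ with $Lf\in L^2(m)$. The matrix $L^{-1}=L_{-\kappa}^{tr}B^{-1/2}$ is square-integrable, so $\mathcal L$ embeds continuously in $L^1(m)$. Let $\mathcal L_+$ be the closed span of the $z^nv$ with $n\in\mathbb N_0^{N-1}\setminus\{0\}$ and $v\in V_\tau$.

By (\ref{tri}) and orthogonality, $f_{\lambda,T}=x^{-\lambda}\zeta_{\lambda,T}$ is $T$ minus its orthogonal projection on $\operatorname{span}\{x^{\mu-\lambda}v:\mu\lhd\lambda\}$. These subspaces lie in $\mathcal L_+$, and as $\lambda\to\infty$ they eventually contain each of its generators. So the projections converge strongly, and $f_{\lambda,T}$ tends to a limit $f_T$ in $\mathcal L$ and in $L^1$. The Fourier series of $f_T$ is a power series in $z$ with constant term $T$. Its coefficients are bounded, so it converges in the open unit polydisc.

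Equation (\ref{eig}) reads
\[
(\nabla_i-\kappa c(i,T))f_{\lambda,T}=\kappa\sum_{j\ne i}\frac{x_{\max(i,j)}}{x_i-x_j}\,g_{ij},\qquad g_{ij}=(x_j/x_i)^{\lambda_i-\lambda_j}\,(i,j)f_{\lambda,T}.
\]
Here $g_{ij}=x^{-\lambda}(i,j)\zeta_{\lambda,T}$ is a polynomial in $z$. Each of its coefficients tends to $0$, by the $L^1$ convergence and the Riemann--Lebesgue lemma. Pass to the limit coefficientwise in the ring of power series. The matrix defined by $\Xi T=f_T$ then satisfies (\ref{Xi}).

This linear system is regular at the points of $\TT^N_{reg}$, which gives the continuation. The Poisson means $\Xi(rz)T$ converge to $f_T$ in $L^1$ as $r\to1$. Hence the continued function agrees with $f_T$ almost everywhere.

For any $\beta\in\mathbb Z^N$, orthogonality and (\ref{norm}) give
\[
\int x^\beta f_T^*Kf_{T'}\dm=\lim_{\lambda\to\infty}\langle f_{\lambda,T},x^\beta f_{\lambda+\beta,T'}\rangle=\lim_{\lambda\to\infty}\langle\zeta_{\lambda,T},\zeta_{\lambda+\beta,T'}\rangle.
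\]
The limit is $|T|^2D_T$ if $\beta=0$ and $T=T'$, and is $0$ otherwise. So $\Xi^*K\Xi=D$ almost everywhere, and by continuity on $\TT^N_{reg}$. In particular $\Xi$ is invertible there. Finally, Jacobi's formula applied to (\ref{Xi}) gives $\det\Xi=\prod_{i<j}(1-x_j/x_i)^{-\kappa\operatorname{tr}\tau(1,2)}$.
\end{proof}

For $\tau=(N)$ the product $D_T$ telescopes to $\Gamma(1+\kappa)^N/\Gamma(1+N\kappa)$. Thus $\int(\Xi^{-1})^*D\,\Xi^{-1}\dm=I$ is a matrix form of Dyson's integral.

\subsection{Example}

Take $\tau=(2,2)$ and $|\kappa|<1/3$. In \cite[Sec.~6.2]{D3} the weight on $\mathcal C_0$ is given in the form
\[
K=c(\kappa)\,L_F^*\begin{bmatrix}G(2)&0\\0&G(-2)\end{bmatrix}L_F,
\]
with the constant $c(\kappa)>0$ undetermined. Here $L_F$ is an explicit hypergeometric solution of the differential system in (\ref{L}), in the variable
\[
\xi=\frac{(x_1-x_2)(x_3-x_4)}{(x_1-x_3)(x_2-x_4)},\qquad L_F=\begin{bmatrix}\xi^{-\kappa}&0\\0&\xi^{\kappa}\end{bmatrix}(I+O(\xi)).
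\]
Since $\operatorname{tr}\tau(1,2)=0$, the determinant of $L_F$ is constant and equals $1$.

The two tableaux have content vectors $(0,1,-1,0)$ and $(0,-1,1,0)$. Their values of $D_T$ are $G(0)G(1)^2G(-1)^2G(\pm2)$. The reflection formula gives $G(0)=\sin(\pi\kappa)/(\pi\kappa)$ and $G(1)G(-1)=\pi\kappa\cot\pi\kappa$. Comparing determinants with Theorem \ref{szego},
\[
c(\kappa)=G(0)G(1)^2G(-1)^2=\frac{\pi\kappa\cos^2\pi\kappa}{\sin\pi\kappa}.
\]

\end{document}
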